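\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ez}{\mathbf{e}_z}

\begin{document}

\title{Vorticity contrast imaging of planar superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a sequence after which the vortices of a two-dimensional Bose--Einstein condensate appear as bright spots, and its antivortices as dark spots, in one absorption image. It consists of a quadratic phase imprint, one tilt of the trap, and a time of flight viewed at an oblique angle. We derive the image exactly for collisionless motion. The density vanishes at the center of an antivortex and approaches $\pi/2$ times the background at the center of a vortex. The tilt angle sets the size of the spots, so the cores need not be resolved, and a uniform flow of any speed merely shifts the picture. We prove that two fixed thresholds identify any number of well separated vortices. We also prove that the error caused by interactions vanishes in the two-dimensional limit, where vortex gyroscope imaging loses its signal.
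\end{abstract}

\maketitle

The behavior of a two-dimensional superfluid is largely decided by the signs of its vortices. Opposite signs bind into pairs, whereas like signs can gather into the clusters predicted by Onsager \cite{Onsager} and observed in turbulent Bose--Einstein condensates (BECs) \cite{Gauthier,Johnstone}. An ordinary image does not show these signs, since a wavefunction and its complex conjugate have the same density.

Powis, Sammut and Simula demonstrated numerically that the signs can be recovered by tilting the trap \cite{Powis}. In their vortex gyroscope imaging (VGI) each vortex line precesses, and its sign is read from the orientation of an elliptical core. They estimated the ellipticity as $Q=(2\mu/\hbar\omega)\sin\theta$, where $\mu$ is the chemical potential, $\omega$ the axial trap frequency and $\theta$ the tilt angle. VGI therefore needs resolved cores, and its signal disappears in the two-dimensional limit $\mu\ll\hbar\omega$.

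Experiments have since turned to Bragg scattering \cite{Seo,Johnstone}. Kath \emph{et al.} recently reconstructed a velocity field in a single shot from five clouds, with the interactions switched off and within a finite velocity window, and obtained the signs from its numerical curl \cite{Kath}. Zhang \emph{et al.} measured one velocity component per run by Raman--Bragg interferometry \cite{Zhang}. Signs have also been inferred by phase retrieval and machine learning \cite{Ziv,Lee}. The closest proposals to ours manipulate the gas in a matter-wave Fourier plane. Murthy and Jochim use a spiral phase mask that displays one sign per image \cite{Murthy}. Cooper, Yang and Weitenberg obtain the vorticity from two measurements with an auxiliary spin. They also introduced the axial motion as an auxiliary mode for a joint measurement of position and momentum \cite{Cooper}.

Here we introduce \emph{vorticity contrast imaging} (VCI), which shows both signs directly in the brightness of a single cloud. It needs no Bragg beams, second internal state or Fourier-plane mask, and it has no velocity window. The image is known in closed form, with proved bounds on the effects of neighboring vortices and of interactions. We are not aware of another method with these properties. All results are analytical, and their derivations are given in the Supplemental Material.

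The principle is simple. In an ordinary time of flight an atom moves along its velocity, and the density initially changes by the divergence of the current, which vanishes around a vortex. Suppose instead that an atom at $\brho=(x,y)$ with wave vector $\bk$ is displaced sideways, to
\begin{equation}
\bR=\brho+d^2\,\ez\times\bk ,
\label{side}
\end{equation}
where $d$ is a length. The density then changes by the curl of the current. Atoms are drawn into a vortex and expelled from an antivortex. Quantum mechanically the two components of $\bR$ do not commute, so no lenses acting within the plane can produce this map. Tilting the trap mixes in the axial zero-point motion, which restores the commutation. What is then recorded is an Arthurs--Kelly measurement \cite{AK} of a guiding center. Related Landau-level structures appear in the imaging of rapidly rotating gases \cite{Read,Fletcher} and in twisted partially coherent light \cite{Simon,Peng}.

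We describe the BEC by the Gross--Pitaevskii equation
\begin{equation}
i\hbar\,\partial_t\Psi=\Big(-\frac{\hbar^2}{2m}\nabla^2+V(\br,t)+g|\Psi|^2\Big)\Psi .
\label{GP}
\end{equation}
Initially $\Psi=\psi(\brho)\,(\pi l^2)^{-1/4}e^{-z^2/2l^2}$, where $l=\sqrt{\hbar/m\omega}$ and $\psi$ is the state to be imaged. A background areal density $n_0$ defines $\mu=gn_0/\sqrt{2\pi}\,l$ and the healing length $\xi=\hbar/\sqrt{2m\mu}$. The tilt angle $0<\theta\le\pi/9$ and the total duration $T$ fix
\begin{equation}
d=\frac{\sqrt2\,l}{\tan\theta},\qquad \gamma=\frac{\hbar}{md^2},\qquad M=\gamma T .
\label{pars}
\end{equation}
We take the magnification $M$ to be at least one.

The sequence begins at $t=0$, when the in-plane confinement is removed and the phase
\begin{equation}
\frac m\hbar\Big(\gamma xy-\frac{x^2}{2T\cos^2\theta}-\frac{y^2}{2T}\Big)
\label{imprint}
\end{equation}
is imprinted. At the same moment the trap is tilted to $V=m\omega^2z'^2/2$, where $z'=z\cos\theta-x\sin\theta$ and $x'=x\cos\theta+z\sin\theta$. It is switched off at the time $t_h$ that solves
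\begin{equation}
\tan\omega t_h=-\omega(T-t_h),\qquad \pi/2<\omega t_h<\pi ,
\label{hold}
\end{equation}
which is just over a quarter of a period. At time $T$ the cloud is imaged along the direction in which
\begin{equation}
\begin{split}
X&=-\frac1M\Big(y+\omega T\,\frac{\tan\theta}{\cos\theta}\,z'\cos\omega t_h\Big),\\
Y&=\frac{x'-z'\tan\theta\cos\omega t_h}{M\cos\theta}
\end{split}
\label{camera}
\end{equation}
are constant. For $\omega T\gg1$ this line of sight is inclined from the $z'$ axis toward $y$ by $\arctan(\tan\theta/\cos\theta)$. We denote by $n(\bR)$ the column density in the linear camera coordinates $\bR=(X,Y)$.

We first neglect interactions during the sequence. In terms of the operators just before the imprint, the recorded coordinates are exactly
\begin{equation}
\begin{split}
\hat X&=\hat x-d^2\hat k_y-\sqrt2\,d\,\hat z/l,\\
\hat Y&=\hat y+d^2\hat k_x+\sqrt2\,d\,l\,\hat k_z .
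\end{split}
\label{XY}
\end{equation}
This is Eq.~(\ref{side}) with an isotropic blur of variance $d^2$ per axis. Writing $\zeta=x+iy=re^{i\phi}$, the image of any state is
\begin{equation}
n(\bR)=\sum_{j=0}^\infty\frac1{j!}\left|\int\!\frac{{\rm d}^2\rho}{2\pi d^2}\Big(\frac{\zeta^*}{d}\Big)^{j}e^{-r^2/2d^2}\psi(\bR+\brho)\right|^2 .
\label{image}
\end{equation}
Only non-negative winding numbers about $\bR$ contribute. A uniform gas is imaged as $n=n_0$. Multiplying $\psi$ by $e^{i\bk\cdot\brho}$ shifts the image rigidly by $d^2\ez\times\bk$, for every $\bk$, so a vortex carried by a fast flow loses no contrast.

For an isolated vortex or antivortex, $\psi=\sqrt{n_0}f(r)e^{\pm i\phi}$ with $f\to1$ at large $r$, Eq.~(\ref{image}) becomes
\begin{equation}
n_+=n_0\sum_{p\ge0}w_pP_p,\qquad n_-=n_0\sum_{p\ge0}w_pP_{p+1},
\label{spots}
\end{equation}
where $P_p=e^{-\nu}\nu^p/p!$ and $\nu=R^2/4d^2$. The weights $w_p$ depend on the core profile and are the same for both signs. For a point core $w_p=\pi/2,\ \pi/4,\ 3\pi/8,\dots$, and hence
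\begin{equation}
n_+(0)=\frac\pi2\,n_0,\qquad n_-(0)=0 .
\label{contrast}
\end{equation}
The zero is exact for every core profile. For the usual profile $f=r/\sqrt{r^2+2\xi^2}$ with $\xi\le d$, the peak is at least $(\pi/2)(1-\xi^2/d^2)^2n_0$. The numbers of atoms $N_\pm$ in a centered disk of radius $R$ obey
\begin{equation}
N_+-N_-=4\pi d^2\,n_-(R)\ \xrightarrow{\;R\to\infty\;}\ 4\pi d^2n_0 ,
\label{sumrule}
\end{equation}
again for every profile. In VGI, by contrast, the images of an isolated vortex and antivortex are mirror images, and these two counts are equal.

The contrast cannot be obtained with less blur. Any linear matter-wave imaging system records $\hat\bR=\hat\brho+G\hat\bk+\hat{\mathbf N}$, where $G$ is a constant matrix and $\hat{\mathbf N}$ acts on auxiliary modes. Let $G_{yx}-G_{xy}=2d^2$. Then $[\hat X,\hat Y]=0$ requires $[\hat N_x,\hat N_y]=-2id^2$, so that ${\rm Var}\,\hat N_x+{\rm Var}\,\hat N_y\ge2d^2$. Equation~(\ref{XY}) attains this bound. Without an auxiliary mode $G$ is symmetric, and reflection in one of its principal axes exchanges the images of a vortex and an antivortex.

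We next consider $N_v\ge2$ vortices of arbitrary signs $s_q$ at positions $\brho_q$, with separations of at least $b\ge d\ge\xi$. The state is $\psi=\sqrt{n_0}\prod_qf(r_q)e^{is_q\phi_q}$, where $f$ is the profile above and $(r_q,\phi_q)$ are polar coordinates about $\brho_q$. Let $\bk(\brho)$ be the point-vortex flow with each singularity smoothly removed, as in Eq.~(\ref{flow}), and let $k_{\max}$ be its largest magnitude. At $\brho_q$ it equals the flow induced by the other vortices. If $\epsilon=(d/b)^2\ln N_v\le1$, then at every point $\brho$, with $q$ the nearest vortex,
\begin{multline}
\Big|\sqrt{n\big(\brho+d^2\ez\times\bk(\brho)\big)}-\sqrt{n_{s_q}(\brho-\brho_q)}\Big|\\
\le C_\xi\,(1+k_{\max}d)\,\epsilon\,\sqrt{n_0}.
\label{many}
\end{multline}
The constant $C_\xi$ depends only on $\xi/d$. For small $\epsilon$ the map $\brho\mapsto\brho+d^2\ez\times\bk$ is a smooth one-to-one deformation of the plane. The whole image is therefore a gently warped collage of the spots in Eq.~(\ref{spots}).

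Interactions may be left on during the sequence. Let $n_g$ be the image produced by the full three-dimensional Eq.~(\ref{GP}), and define for an arbitrary state
\begin{equation}
\mathcal A=\max_{0\le j\le3}\frac{d^j\sup|\nabla^j\psi|}{\sqrt{n_0}},\qquad
\delta=\mathcal A^2\,\frac{\mu}{\hbar\omega}\ln\frac dl .
\end{equation}
There are absolute constants $c,C>0$ such that $\delta\le c$ implies
\begin{equation}
\sup_{\bR}\big|\sqrt{n_g(\bR)}-\sqrt{n(\bR)}\big|\le C\mathcal A\,\delta\,\sqrt{n_0}.
\label{int}
\end{equation}
Neither the area of the cloud nor the flight time enters this bound. Since $l^2/\xi^2=2\mu/\hbar\omega$, the error at fixed $\psi$, $\mu$ and $d$ is of order $(\mu/\hbar\omega)\ln(\hbar\omega/\mu)$. VCI thus becomes exact in the limit in which the VGI signal vanishes. The required tilt becomes smaller in this limit.

These results give a rule for reading the image. Replacing the cores by points changes $\sqrt{n_\pm/n_0}$ by at most $0.44\,\xi/d$. Suppose that
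\begin{equation}
0.44\,\xi/d+C_\xi(1+k_{\max}d)\epsilon+C\mathcal A\delta<0.07,
\label{budget}
\end{equation}
which is achieved by taking $d/\xi$, then $b/d$, and then $\hbar\omega/\mu$ large enough. Then $\sqrt{n_g/n_0}$ exceeds $1.18$ at the image of every vortex center and is below $0.5$ at the image of every antivortex center. Neither threshold is crossed except within the warped disk of radius $3d$ about a vortex of the corresponding sign. No vortex is missed and none is invented. The signed configuration is the input needed for the incompressible kinetic energy spectrum \cite{Bradley,Powis}.

Few atoms are needed. For point cores, Eq.~(\ref{spots}) gives $N_+\simeq16.5\,n_0d^2$ and $N_-\simeq6.3\,n_0d^2$ in a disk of radius $2d$, against a background of $12.6\,n_0d^2$. With Poisson counting, the Bhattacharyya bound on the probability of confusing the two signs is $\exp[-(\sqrt{N_+}-\sqrt{N_-})^2/2]\simeq\exp(-1.2\,n_0d^2)$. This is below $10^{-5}$ already for $n_0d^2=10$.

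As an example, $^{87}$Rb with $\omega=2\pi\times400$~Hz, $\theta=\pi/9$ and $T=24$~ms gives $d=2.1~\mu$m, $t_h=0.63$~ms and $M=4$. For a cloud of radius $20~\mu$m the tilted trap must be harmonic over $\pm7~\mu$m, and the imaging must accommodate a final depth of $\pm0.4$~mm. We have assumed sudden switching and have not analyzed anharmonicity. The constants in Eqs.~(\ref{many}) and (\ref{int}) have not been optimized or evaluated, so these bounds fix the scaling of the errors and do not certify a given experiment. If $\mu/\hbar\omega$ is not small, the interactions can be switched off at $t=0$, as in Ref.~\cite{Kath}. Unlike velocimetry \cite{Kath,Zhang}, VCI is not designed to measure compressible flow, and it does not separate vortices much closer than $d$.

In conclusion, one tilt of the trap, combined with a phase imprint and an oblique view, converts the circulation of a planar superfluid into brightness. The contrast is complete, its spatial scale is adjustable, and the added blur is the smallest that linear matter-wave optics allows. The method carries single-image sign detection by trap tilting into the strictly two-dimensional regime, where vortex lines have no freedom to precess.

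\clearpage
\onecolumngrid
\begin{center}
{\large\bf Supplemental Material:\\ Vorticity contrast imaging of planar superfluids}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Deriving the vorticity contrast image}

\subsection{Motion of the atoms during the sequence}

In this subsection $\hbar=m=\omega=1$. We write $\tau=\tan\theta$, so that $\gamma=d^{-2}=\tau^2/2<1/15$ and $T>15$. The Hamiltonian is quadratic, so the Heisenberg operators follow the classical trajectories. The imprint changes the in-plane momenta to
\begin{equation}
\pi_x=k_x-hx+\gamma y,\qquad \pi_y=k_y-y/T+\gamma x,\qquad h=1/(T\cos^2\theta).
\end{equation}
The motion separates in the tilted coordinates:
\begin{equation}
\begin{split}
x'(t)&=(x+t\pi_x)\cos\theta+(z+tk_z)\sin\theta,\qquad y(t)=y+t\pi_y,\\
z'(t)&=A\,(z\cos\theta-x\sin\theta)+B\,(k_z\cos\theta-\pi_x\sin\theta).
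\end{split}
\label{rays}
\end{equation}
Here $A+iB=e^{it}$ for $t\le t_h$, and $A+iB=e^{it_h}[1+i(t-t_h)]$ afterwards. Equation~(\ref{hold}) states that $B(T)=0$, and then $A(T)=1/\cos t_h$. Hence $z'(T)\cos t_h=z\cos\theta-x\sin\theta$. Substitution into Eq.~(\ref{camera}) gives
\begin{equation}
\begin{split}
MX&=-T(k_y+\gamma x)-T\tau z+T\tau^2x=T(\gamma x-k_y-\tau z),\\
MY&=(1+\tau^2)x+T\pi_x+T\tau k_z=T(\gamma y+k_x+\tau k_z).
\end{split}
\end{equation}
Since $M=\gamma T$ and $\tau/\gamma=\sqrt2\,d$, this is Eq.~(\ref{XY}).

\subsection{Column density}

From here until the section on interactions, in-plane lengths are measured in units of $d$, and $n_0=1$. Let $\partial=\partial/\partial\zeta$ and $\bar\partial=\partial/\partial\zeta^*$, and define
\begin{equation}
\hat a=\zeta/2+\bar\partial,\qquad \hat a^\dagger=\zeta^*/2-\partial,\qquad [\hat a,\hat a^\dagger]=1 .
\end{equation}
With $\hat a_z$ the axial annihilation operator, Eq.~(\ref{XY}) reads $\hat\alpha\equiv(\hat X+i\hat Y)/2=\hat a-\hat a_z^\dagger$. The axial mode is in its ground state, so the characteristic function of the image is
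\begin{equation}
\langle e^{\lambda\hat\alpha^\dagger-\lambda^*\hat\alpha}\rangle=e^{-|\lambda|^2/2}\langle e^{\lambda\hat a^\dagger-\lambda^*\hat a}\rangle=\langle e^{-\lambda^*\hat a}e^{\lambda\hat a^\dagger}\rangle .
\end{equation}
This antinormally ordered expression identifies the image as the Husimi function of the mode $\hat a$. Translating $\psi$ by $\bR$ shifts $\hat a$ by $\alpha$, and ${\rm d}^2\alpha={\rm d}^2R/4$. Therefore
\begin{equation}
n(\bR)=\frac1{4\pi}\,\|\Pi\,\psi(\bR+\cdot)\|_2^2 ,
\label{proj}
\end{equation}
where $\Pi$ projects onto the kernel of $\hat a$. That kernel has the orthonormal basis $\zeta^je^{-r^2/2}/\sqrt{\pi j!}$, which gives Eq.~(\ref{image}). The rigid shift under a boost follows from Eq.~(\ref{XY}). By linearity the result extends to the one-body density matrix of any gas that occupies the axial ground state and does not interact during the sequence.

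\subsection{Locality of the image}

By Eq.~(\ref{proj}), $\sqrt{n(\bR)}$ is a seminorm of $\psi$. If two states differ by $u$, their values of $\sqrt{n(0)}$ differ by at most $\|\Pi u\|_2/\sqrt{4\pi}$. To localize this quantity, introduce the smooth functions
\begin{equation}
g_1=\frac{2}{\zeta^*}\big(1-e^{-r^2/2}\big),\qquad g_2=\frac4{\zeta^{*2}}\Big[1-\Big(1+\frac{r^2}2\Big)e^{-r^2/2}\Big].
\end{equation}
They satisfy $\hat a^\dagger g_1=1-2e^{-r^2/2}$ and $\hat a^\dagger g_2=g_1-2\zeta e^{-r^2/2}$. Since $\Pi\hat a^\dagger=0$, we have $\Pi[(\hat a^\dagger g_j)u]=\Pi[g_j\partial u]$. Applying this identity twice gives
\begin{equation}
\Pi u=\Pi\big[2e^{-r^2/2}(u+\zeta\partial u)+g_2\,\partial^2u\big].
\end{equation}
Because $|g_2|\le\min(r^2/2,\,4/r^2)\le6/(1+r^2)$, it follows that
\begin{equation}
\|\Pi u\|_2\le2\,\big\|e^{-r^2/2}(u+\zeta\partial u)\big\|_2+6\,\Big\|\frac{\partial^2u}{1+r^2}\Big\|_2 .
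\label{local}
\end{equation}
The right side is finite for any $u$ with bounded derivatives up to second order. An infinite uniform background may therefore be treated as the limit of a large cloud. The same bound shows that $n_\pm\to1$ far from an isolated vortex.

\subsection{Image of an isolated vortex}

The operator $\hat c=\zeta^*/2+\partial$ is a second oscillator mode, independent of $\hat a$. The number states $|n_a,n_c\rangle$ have winding $n_c-n_a$, and complex conjugation exchanges the two modes. A vortex is thus a superposition of the states $|p,p+1\rangle$, which equal $\zeta L_p^1(r^2)e^{-r^2/2}/\sqrt{\pi(p+1)}$ up to a sign, with $L_p^1$ a Laguerre polynomial. An antivortex is the corresponding superposition of $|p+1,p\rangle$. In both cases the reduced state of the mode $\hat a$ is diagonal. The Husimi function of its $p$th number state is proportional to $P_p$, which gives Eq.~(\ref{spots}) with
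\begin{equation}
w_p=\frac1{p+1}\left|\int_0^\infty f(r)\,r^2L_p^1(r^2)\,e^{-r^2/2}\,{\rm d}r\right|^2 .
\label{weights}
\end{equation}
The identity ${\rm d}P_{p+1}/{\rm d}\nu=P_p-P_{p+1}$ gives $n_+-n_-={\rm d}n_-/{\rm d}\nu$. Integrating with ${\rm d}^2R=4\pi\,{\rm d}\nu$ proves Eq.~(\ref{sumrule}).

For $f=1$, the generating function $\sum_pL_p^1(x)t^p=(1-t)^{-2}e^{-xt/(1-t)}$ shows that the integrals in Eq.~(\ref{weights}) are the Taylor coefficients of $\sqrt{\pi/2}\,(1-t)(1-t^2)^{-3/2}$. Hence
\begin{equation}
w_p=\frac{\pi}{2(p+1)}\left[\frac{(2j+1)!!}{(2j)!!}\right]^2,\qquad j=\lfloor p/2\rfloor .
\end{equation}
The even weights decrease, the odd weights increase, and $w_{2j+1}<w_{2j}$. Thus $\pi/4\le w_p\le3\pi/8$ for all $p\ge1$. Moreover $w_0P_1+w_1P_2\le(3\pi/8)(P_0+P_1+P_2)$, since this reduces to $\nu^2-2\nu+6\ge0$. For point cores we conclude that
\begin{equation}
\frac\pi4\le n_+\le\frac{3\pi}8+\frac\pi8e^{-\nu},\qquad \frac\pi4\big(1-e^{-\nu}\big)\le n_-\le\frac{3\pi}8 .
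\label{envelope}
\end{equation}
For $f=r/\sqrt{r^2+2\xi^2}$, the inequality $f\ge1-\xi^2/r^2$ gives $w_0\ge(\pi/2)(1-\xi^2)^2$ when $\xi\le1$. Direct integration gives $\|1-f\|_2^2/4\pi=(\ln2-\tfrac12)\xi^2<(0.44\,\xi)^2$, which is the core correction quoted in the main text.

\section{Configurations of many vortices}

\subsection{Smoothed flow field}

Write $\psi=\prod_q\psi_q$ with $\psi_q=f(r_q)e^{is_q\phi_q}$. In this section $C$ denotes constants that depend only on $\xi$. For $j\le2$ we have $|\nabla^j\psi_q|\le C(1+r_q)^{-j}$ and $|\nabla^j[1-f(r_q)]|\le Cr_q^{-2-j}$. The disks of radius $b/2$ about the vortices are disjoint, so the $j$th nearest vortex to any point is at least $b(\sqrt j-1)/2$ away. Consequently
\begin{equation}
\sum_{q:\,r_q\ge b/16}r_q^{-2}\le C\epsilon,\qquad \sum_{q:\,r_q\ge b/16}r_q^{-4}\le Cb^{-4}\le C\epsilon^2 .
\label{sums}
\end{equation}
Fix a smooth function $\eta$ that rises from $0$ on $[0,1/4]$ to $1$ on $[1/2,\infty)$, and define
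\begin{equation}
\bk(\brho)=\sum_qs_q\,\eta(r_q/b)\,\nabla\phi_q .
\label{flow}
\end{equation}
Then $|\nabla\bk|\le C\epsilon$. When $C\epsilon<1$, the map $\brho\mapsto\brho+\ez\times\bk(\brho)$ is a bijection of the plane by the contraction principle.

\subsection{Comparison with an isolated vortex}

Place the origin at the point considered in Eq.~(\ref{many}), and let $q$ be the nearest vortex. Set $\bk_0=\bk(0)$ and $\psi'=e^{-i\bk_0\cdot\brho}\psi$. The image of $\psi$ at $\ez\times\bk_0$ equals the image of $\psi'$ at the origin. We compare $\psi'$ with a model state $\chi$, chosen as follows.

If $|\brho_q|\le b/8$, take $\chi=\psi_q$. Otherwise take the plane wave whose wave vector is the phase gradient of $\psi'$ at the origin. This wave vector is at most $C/b$ in size, and the image of the plane wave is $1$. In either case write $\psi'=\chi W$ with $W=|W|e^{iS}$, and choose the constant phase of $\chi$ so that $S(0)=0$. By construction $\nabla S(0)=0$. We apply Eq.~(\ref{local}) to $u=\psi'-\chi$, and abbreviate $K=1+k_{\max}$.

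\emph{Inside the disk $r\le b/16$.} All vortices contained in $W$ are at least $b/16$ away. By Eq.~(\ref{sums}), the quantities $1-|W|$, $\nabla|W|$, $\nabla\nabla|W|$ and $\nabla\nabla S$ are bounded by $C\epsilon$, and $|\nabla S|\le C\min(\epsilon r,K)$. Therefore
\begin{equation}
|W-1|\le C\epsilon(1+r)^2,\qquad |\nabla W|\le C\epsilon(1+r),\qquad |\partial^2W|\le C\epsilon K+C\min(\epsilon r,K)^2 .
\end{equation}
Also $|\nabla^j\chi|\le C(1+\varrho)^{-j}$, with $\varrho=r_q$ in the first case and $\varrho=r$ in the second. Since $u=\chi(W-1)$, this disk contributes at most $C\epsilon$ to the first term of Eq.~(\ref{local}). For the second term,
\begin{equation}
\frac{|\partial^2u|}{1+r^2}\le C\epsilon\left[\frac K{(1+r)^2}+\frac1{(1+r)(1+\varrho)}+\frac1{(1+\varrho)^2}\right]+C\,\frac{\min(\epsilon r,K)^2}{r^2}.
\label{inside}
\end{equation}
The bracket has $L^2$ norm at most $CK$. The last fraction has $L^2$ norm $\sqrt{2\pi}\,\epsilon K$ over the whole plane.

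\emph{Outside the disk.} Here $|u|\le2$ and $|\nabla u|\le CK$, so the Gaussian weight limits the first term of Eq.~(\ref{local}) to $CK/b^2$. At a given point, factor out of $\psi'$ the nearest vortex $p$. The remaining factor has phase gradient $\bk-\bk_0+O[(1+r_p)^{-1}]$. Its second phase derivatives, and the derivatives of its modulus, are $O(\epsilon)$. Hence
\begin{equation}
|\partial^2\psi'|\le C\big[(1+r_p)^{-2}+\epsilon+\min(\epsilon r,K)^2\big].
\label{outside}
\end{equation}
For each vortex $p$,
\begin{equation}
\int_{r>b/16}(1+r_p)^{-4}\,r^{-4}\,{\rm d}^2\rho\le C\max(|\brho_p|,b)^{-4},
\end{equation}
and the sum of these integrals is at most $C\epsilon^2$ by Eq.~(\ref{sums}). The other two terms of Eq.~(\ref{outside}) contribute at most $C\epsilon K$ to the weighted norm, as before. The term $\partial^2\chi$ is bounded by $C(1+r_q)^{-2}$ or $C/b^2$ and is covered by the same estimates.

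Altogether $\|\Pi u\|_2\le CK\epsilon$, which is Eq.~(\ref{many}) in the first case. In the second case we have shown that $\sqrt n=1+O(K\epsilon)$. The same argument for the single vortex $\psi_q$, with $b^{-2}$ in place of $\epsilon$, gives $\sqrt{n_{s_q}}=1+O(b^{-2})$ at distances beyond $b/8$. This completes the proof of Eq.~(\ref{many}).

\subsection{Reading the signs from the image}

For point cores, $\sqrt{n_+(0)}>1.253$ and $n_-(0)=0$. Equation~(\ref{envelope}) gives $\sqrt{n_+}>0.88$ and $\sqrt{n_-}<1.09$ everywhere. For $R\ge3$ it also gives $\sqrt{n_+}<1.105$ and $\sqrt{n_-}>0.83$. Each of these values is more than $0.07$ away from the relevant threshold, $1.18$ or $0.5$. The triangle inequality, together with Eqs.~(\ref{many}) and (\ref{int}) and the core correction, then proves the rule stated after Eq.~(\ref{budget}).

\section{Interactions during the sequence}

\subsection{Absence of caustics}

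We return to the units $\hbar=m=\omega=1$, and $C$ now denotes absolute constants. Consider the complex trajectories of Eq.~(\ref{rays}) that start at $\br_0$ with momentum $(k_x,k_y,iz_0)$. Write them as $\br(t)=E\br_0+F\bk$, where, with rows $(x',y,z')$,
\begin{equation}
E=\begin{pmatrix}(1-ht)\cos\theta&\gamma t\cos\theta&(1+it)\sin\theta\\ \gamma t&1-t/T&0\\ -(A-hB)\sin\theta&-\gamma B\sin\theta&(A+iB)\cos\theta\end{pmatrix},\qquad
F=\begin{pmatrix}t\cos\theta&0\\0&t\\-B\sin\theta&0\end{pmatrix}.
\end{equation}
Let $\Sigma$ be the upper $2\times2$ block of $E^{-1}F$. We show that $E$ is invertible for $0\le t\le T$, and that
\begin{equation}
\Lambda\equiv\int_0^T\frac{{\rm d}t}{|\det E|}\le C\ln d,\qquad \|\Sigma\|\le Cd^2 .
\label{nocaustic}
\end{equation}

Put $\varpi=(1+it)/(A+iB)$, $\lambda=1-t/T$ and $\kappa=\lambda+i\gamma t$. Subtract $\tau\varpi$ times the third row from the first, and divide the result by $\cos\theta$. Using $\varpi A=1+it-i\varpi B$ and $h=(1+2\gamma)/T$, we find $\det E=(A+iB)\cos^2\theta\,\det E'$ and $\Sigma=E'^{-1}F'$, where
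\begin{equation}
E'=\begin{pmatrix}\lambda+2i\gamma t+e_1&\gamma t+e_2\\ \gamma t&\lambda\end{pmatrix},\qquad
F'=\begin{pmatrix}t+2\gamma\varpi B&0\\0&t\end{pmatrix},
\end{equation}
with $e_1=2\gamma[\lambda-(i+h)\varpi B]$ and $e_2=2\gamma^2\varpi B$. Thus
\begin{equation}
\det E'=\kappa^2+\lambda e_1-\gamma te_2 .
\end{equation}
Since $T>15$, we have $t_h<1.66$, $h<0.08$, $0\le B\le\min(1,t)$ and $|\varpi|\le1+t_h$. Hence $|e_1|<0.49$ and $|e_2|<0.024$. Since $\gamma T\ge1$, we have $|\kappa|^2\ge\lambda^2+(1-\lambda)^2$. This gives $|\kappa|^2\ge1/2$ and $\lambda\le1.21|\kappa|^2$, and also $\gamma t\le|\kappa|\le\sqrt2\,|\kappa|^2$. The two corrections to $\kappa^2$ therefore total less than $0.63|\kappa|^2$, and
\begin{equation}
|\det E'|\ge|\kappa|^2/3 .
\end{equation}

It follows that $|\det E|^{-1}\le C(1+t)^{-1}\min[1,(\gamma t)^{-2}]$, whose integral is at most $C\ln(1/\gamma)$. The entries of $E'$ are $O(|\kappa|)$ and those of $F'$ are $O(t)$, so $\|\Sigma\|\le Ct/|\kappa|\le C/\gamma$. This proves Eq.~(\ref{nocaustic}).

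\subsection{Comoving frame}

Let $U_t$ be the linear propagator, including the imprint, and let $\Gamma=\dot EE^{-1}$. The standard Gaussian solution \cite{Hagedorn}, which can be checked by substitution, is
\begin{equation}
U_t\,e^{i\bk\cdot\brho-z^2/2}=(\det E)^{-1/2}\exp\Big\{i\Big[\tfrac12\br\cdot\Gamma\br+\bk\cdot(E^{-1}\br)_\perp-\tfrac12\bk\cdot\Sigma\bk\Big]\Big\}.
\label{gauss}
\end{equation}
The conserved Wronskian $E^\dagger\dot E-\dot E^\dagger E=2i\,\ez\ez^{\rm T}$ shows that $\br\cdot{\rm Im}\,\Gamma\,\br=|(E^{-1}\br)_z|^2$ for real $\br$. The first two columns $E_x,E_y$ of $E$ are real. Both $(E^{-1}\br)_z$ and ${\rm Im}(E^{-1}\br)_\perp$ vanish on the plane that they span. There are thus real linear coordinates $(\tilde\brho,\tilde z)$, a real vector $\bD$ and a phase $\beta$ such that
\begin{equation}
(E^{-1}\br)_\perp=\tilde\brho-i\bD\tilde z,\qquad (E^{-1}\br)_z=e^{-i\beta}\tilde z,\qquad {\rm d}^2\tilde\rho\,{\rm d}\tilde z={\rm d}^3r/|\det E| .
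\end{equation}

Define the unitary maps
\begin{equation}
(J_t\Phi)(\br)=(\det E)^{-1/2}\,e^{i\br\cdot{\rm Re}\,\Gamma\,\br/2}\,\Phi(\tilde\brho,\tilde z),\qquad \mathcal V_t=J_t^{-1}U_t .
\end{equation}
The propagator carries $\hat k_j$, for $j=x,y$, into the conserved operator $E_j\cdot\hat{\mathbf p}-\dot E_j\cdot\hat\br$. Since ${\rm Re}\,\Gamma\,E_j=\dot E_j$, conjugation by $J_t$ turns this into $-i\partial/\partial\tilde\rho_j$. Hence $\mathcal V_t$ commutes with in-plane translations.

At fixed $\bk$, the operator $\mathcal V_t$ acts on the axial mode as a linear canonical transformation independent of $\bk$, followed by a displacement and a phase. By Eq.~(\ref{gauss}) it takes $e^{-z^2/2}$ to a multiple of $e^{-(\tilde z-\bD\cdot\bk)^2/2}$. The canonical transformation is therefore a rotation of the phase plane, by some angle $\beta'$, and unitarity requires ${\rm Im}\,\Sigma=-\bD\bD^{\rm T}$. We obtain
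\begin{equation}
\mathcal V_t=e^{-i\hat\bk\cdot{\rm Re}\,\Sigma\,\hat\bk/2}\;e^{-i(\bD\cdot\hat\bk)\hat k_z}\;e^{-i\beta'\hat a_z^\dagger\hat a_z},\qquad \|{\rm Re}\,\Sigma\|+|\bD|^2\le Cd^2 .
\label{factor}
\end{equation}
Writing $\Psi=J_t\Phi$, the Gross--Pitaevskii equation becomes
\begin{equation}
\Phi(t)=\mathcal V_t\Psi_0-ig\int_0^t\frac{\mathcal V_t\mathcal V_{t'}^{-1}\big[|\Phi|^2\Phi\big](t')}{|\det E(t')|}\,{\rm d}t',
\label{duhamel}
\end{equation}
where $\Psi_0$ is the state just before the imprint.

\subsection{Bound on the nonlinear correction}

We use a norm of modulation-space type, a known tool for nonlinear Schr\"odinger equations \cite{Benyi}. Call a function elementary if it has the form
\begin{equation}
e^{i\mathbf q\cdot\brho}\,v(\brho)\,e^{ipz-(z-z_0)^2/2},
\end{equation}
where $\mathbf q$, $p$ and $z_0$ are real, $|v|\le1$, and the spectrum of $v$ lies in the square $|k_x|,|k_y|\le1/d$. Let $\|\Phi\|_*$ be the infimum of the total absolute weight over all representations of $\Phi$ as a sum or integral of elementary functions. Four properties are needed.

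(i) $\|\Psi_0\|_*\le C\mathcal A\sqrt{n_0}$. Split $\psi$ with a smooth partition of unity in wave-vector space, centered on the points $\mathbf m/d$ with $\mathbf m\in\mathbb Z^2$. Three integrations by parts bound the piece $\mathbf m$ by $C\mathcal A\sqrt{n_0}\,(1+|\mathbf m|)^{-3}$, which is summable.

(ii) $\|\Phi_1\Phi_2^*\Phi_3\|_*\le C\|\Phi_1\|_*\|\Phi_2\|_*\|\Phi_3\|_*$. It suffices to consider elementary functions. The product of the three envelopes $v$ has three times the bandwidth, and the same partition splits it into a fixed number of bounded pieces. The product of the axial factors is a plane wave times $e^{-3(z-\bar z)^2/2}$, with a prefactor of modulus at most one, where $\bar z$ is the mean of the three centers. The surplus factor $e^{-(z-\bar z)^2}$ is an average of plane waves.

(iii) $\|\mathcal V_t^{\pm1}\Phi\|_*\le C\|\Phi\|_*$. We treat the factors of Eq.~(\ref{factor}) in turn, writing $\hat\bk=\mathbf q+\hat\bk'$ with $\hat\bk'$ acting on $v$. Bernstein's inequality states that $\sup|\hat k_j'v|\le d^{-1}\sup|v|$.

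The rotation takes an axial coherent state to another one, and so preserves elementary functions. The first factor produces a phase, a translation of $v$, and the operator $e^{-i\hat\bk'\cdot{\rm Re}\,\Sigma\,\hat\bk'/2}$. The power series of this operator is bounded by a constant, by Bernstein's inequality.

The middle factor shifts $z_0$ by $\bD\cdot\mathbf q$, translates $v$, and replaces the Gaussian by $e^{-(z-z_0-\Delta)^2/2}$ with $\Delta=\bD\cdot\hat\bk'$. By Bernstein's inequality, $\Delta$ acts on $v$ with norm at most an absolute constant $\Delta_0$. For a complex number $\Delta$, this Gaussian is a coherent state times a factor of modulus at most $e^{|\Delta|^2/2}$. Cauchy's formula on the circle $|\Delta|=2\Delta_0$ then bounds the weight of its $j$th Taylor coefficient by $e^{2\Delta_0^2}(2\Delta_0)^{-j}$. The Taylor series therefore has total weight at most $2e^{2\Delta_0^2}$. The inverse factors are treated identically.

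(iv) The square root of the column density of $J_T\Phi$ is at most $\pi^{1/4}\|\Phi\|_*$. By Eq.~(\ref{XY}), a displacement along $E_x$ or $E_y$ changes $\bR$ by the same amount as $\tilde\brho$. Hence $\bR=\tilde\brho+\mathbf e\tilde z$ for a constant vector $\mathbf e$, and the column density is $\int|\Phi(\bR-\mathbf e\tilde z,\tilde z)|^2{\rm d}\tilde z$. This is at most $\sqrt\pi$ for an elementary function, and its square root obeys the triangle inequality.

By (i)--(iii), the right side of Eq.~(\ref{duhamel}) is a contraction on a ball of radius $C\mathcal A\sqrt{n_0}$ in the norm $\sup_t\|\Phi(t)\|_*$, provided that $gn_0\mathcal A^2\Lambda$ is below an absolute constant. Its fixed point is the solution of Eq.~(\ref{GP}), and it satisfies
\begin{equation}
\|\Phi(T)-\mathcal V_T\Psi_0\|_*\le C\,gn_0\,\Lambda\,\mathcal A^3\sqrt{n_0}.
\end{equation}
Since $gn_0=\sqrt{2\pi}\,\mu$ and $\Lambda\le C\ln d$, we have $gn_0\mathcal A^2\Lambda\le C\delta$. Property (iv) now gives Eq.~(\ref{int}).

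\end{document}
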